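\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\BE}{\mathit{BE}}

\title{A Belief-Free Characterization of\\ Bayesian Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive Harsanyi's model of incomplete information from axioms that mention neither beliefs nor continuity. Consider a solution concept that makes a prediction in every game on a given information structure, such that
\emph{(i)} duplicating actions is immaterial,
\emph{(ii)} a prediction shared by two games extends to their mixtures, and
\emph{(iii)} dominant actions are not ignored.
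With two or more players, every type then has a unique real-valued and countably additive belief, and all predictions are Bayesian equilibria for these beliefs. With finitely many states, every Bayesian equilibrium is predicted, and the beliefs come from a common prior if and only if players with identical payoffs never have to randomize. The Archimedean and monotone continuity axioms of decision theory thus become theorems once the decision maker has opponents.
\end{abstract}

\noindent\textbf{Keywords:} Incomplete information, subjective probability, countable additivity, common prior

\section{Introduction}

For almost six decades, games of incomplete information have been analyzed in the way proposed by Harsanyi (1967--68). Each type is endowed with a probability distribution, types maximize expected payoff against one another, and the distributions are usually taken to be posteriors of a single prior. Can these probabilities be derived from the way games are played, instead of being written into the description of the game? Decision theory derives probabilities for one individual, but it starts from a preference order and relies on continuity axioms. Axiomatizations of Bayesian equilibrium, for their part, take beliefs as given. To our knowledge, no derivation of beliefs and equilibrium together has been available.

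We give one. We fix a countable set of states and each player's information about the state, but no probabilities. A solution concept assigns a non-empty set of strategy profiles to every game on this information structure. We impose incomplete-information versions of three axioms of Brandl and Brandt (2024). The first says that only the consequences of an action count.
\begin{quote}
\textbf{Consequentialism.} Duplicating an action changes nothing, except that its probability may be divided among the copies in any way.
\end{quote}
The second concerns objective risk about the payoffs.
\begin{quote}
\textbf{Consistency.} A profile that is recommended in each of two games remains recommended when chance decides, after strategies are fixed, which of them is played.
\end{quote}
The third ties play to payoffs without weighing one state against another.
\begin{quote}
\textbf{Rationality.} A type gives positive probability to an action that is never worse than any of her other actions and is surely better than each of them in some state she considers possible.
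\end{quote}

Our main result is that these axioms determine a unique belief for every type, and that only Bayesian equilibria for these beliefs are returned. If there are finitely many states, all of them are returned. The beliefs are real-valued and countably additive, although nothing resembling continuity is assumed. This is a feature of games. A lone decision maker can satisfy the axioms with lexicographic beliefs, and uninformed players can satisfy them with beliefs that are only finitely additive. But an opponent can be given payoffs that steer play to the exact point where such beliefs are discontinuous, and then no profile can be returned.

Our second result identifies the behavioral content of the common prior assumption on finite state spaces. The derived beliefs have a common prior if and only if the solution concept returns a pure profile in every game in which all players have the same payoffs.

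Section~\ref{sec:related} reviews earlier work, and Section~\ref{sec:model} sets up the model. Section~\ref{sec:char} states the axioms and constructs the beliefs. The proof that no equilibrium can be left out is deferred to the appendix. Section~\ref{sec:prior} treats the common prior. Section~\ref{sec:discussion} examines the assumptions and draws some consequences.

\section{Related Work}\label{sec:related}

Savage (1954) and Anscombe and Aumann (1963) derive subjective probabilities from preferences over acts, and Chernoff (1954) studies choice correspondences on decision problems. Two properties of these probabilities have always required axioms of their own. Without an Archimedean axiom one obtains lexicographic probabilities (Blume, Brandenburger, and Dekel, 1991). Countable additivity, which de Finetti (1974) rejected, is obtained by postulating monotone continuity (Villegas, 1964; Arrow, 1970). Fishburn (1971) observed that equilibria need not exist when utilities are non-Archimedean. One step of our proof uses a game in the spirit of his example.

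Whether the decision-theoretic approach carries over to games has been debated (Mariotti, 1995; Aumann and Dr\`eze, 2009). Epstein and Wang (1996), Gilboa and Schmeidler (2003), and Di Tillio (2008) build beliefs or utilities in games from the players' preferences, without deriving equilibrium. Peleg and Tijs (1996) and van Heumen, Peleg, Tijs, and Borm (1996) characterize Bayesian equilibrium by varying the set of players, with beliefs and expected payoff maximization as inputs. The common prior assumption (see Gul, 1998; Aumann, 1998) has been characterized for given beliefs by the absence of agreeable bets (Morris, 1994; Samet, 1998) and by equations along cycles (Rodrigues-Neto, 2009). Van Heumen et al.\ note that common priors matter for the existence of pure equilibria in potential games.

Closest to our work is the theorem of Brandl and Brandt (2024) that consequentialism, consistency, and rationality characterize Nash equilibrium under complete information. Brandl (2026) treats correlated equilibrium in a related framework. We use three techniques of Brandl and Brandt: averaging a game over permutations of cloned actions, writing a game as a mixture of games with a unique equilibrium, and turning an unplayed action into a clone of a played one. Their theorem is the one-state case of Theorem~\ref{thm:main}. With several states, there is no given equilibrium concept to compare $f$ with, and we must \emph{(i)} construct the beliefs, \emph{(ii)} show that they are countably additive, and \emph{(iii)} rule out lexicographic tie-breaking. Our decomposition of a game with a fully mixed equilibrium also needs only two summands, which shortens the proof in the one-state case.

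\section{The Model}\label{sec:model}

Let $N=\{1,\dots,n\}$ be the set of players, with $n\ge2$, and let $\Omega$ be a non-empty, finite or countably infinite set of states. Player $i$'s information is a partition $T_i$ of $\Omega$. Its cells are her \emph{types}, and $t_i(\omega)$ is the cell containing $\omega$. Types of different players are regarded as distinct, and $T$ is the set of all types. We assume throughout that
\begin{equation}\label{eq:finite}
t_1(\omega)\cap\dots\cap t_n(\omega)\text{ is finite for every }\omega\in\Omega.
\end{equation}
This holds if $\Omega$ is finite, and also if states are profiles of types, as in Harsanyi's formulation.

A \emph{game} $G$ specifies a non-empty finite action set $A_t$ for each type $t$, and a payoff vector $G(\omega,a)\in\R^n$ for each state $\omega$ and each $a\in\prod_iA_{t_i(\omega)}$. Payoffs and the numbers $|A_t|$ are bounded. A \emph{profile} $p=(p_t)_{t\in T}$ consists of a probability distribution $p_t\in\Delta A_t$ for each type. We identify actions with unit vectors and extend $G(\omega,\cdot)$ multilinearly. For a type $t$ of player $i$, a state $\omega\in t$, and $x\in\R^{A_t}$, let
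\[
G_t(\omega,x,p)=G_i\bigl(\omega,x,(p_{t_j(\omega)})_{j\ne i}\bigr).
\]

A game $G$ with action sets $A_t$ is a \emph{blow-up} of a game $G'$ with action sets $A'_t$ if there are surjections $\phi_t\colon A_t\to A'_t$ such that $G(\omega,a)=G'(\omega,\phi(a))$ for all $\omega$ and $a$. Actions with the same image are \emph{clones}. For a profile $p$ of $G$, we write $\phi_*p$ for the profile of image distributions.

A \emph{solution concept} $f$ assigns to each game $G$ a set $f(G)$ of its profiles. It is \emph{total} if this set is never empty. We write $f\subseteq f'$ if $f(G)\subseteq f'(G)$ for all $G$.

A \emph{belief system} $\pi$ gives each type $t$ numbers $\pi_t(\omega)>0$, for $\omega\in t$, that sum to $1$. Type $t$'s expected payoff from $x$ is then
\[
U_t(x,p)=\sum_{\omega\in t}\pi_t(\omega)\,G_t(\omega,x,p).
\]
The solution concept $\BE_\pi$ returns the Bayesian equilibria, that is, the profiles $p$ with $U_t(p_t,p)\ge U_t(a,p)$ for all $t\in T$ and $a\in A_t$. Belief systems are not part of the description of a game.

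\section{Characterization of Bayesian Equilibrium}\label{sec:char}

We first define the axioms and state the main theorem. We then prove the part of it that produces the beliefs.

\begin{definition}[Consequentialism]
A solution concept $f$ satisfies consequentialism if, whenever $G$ is a blow-up of $G'$ via $\phi$, a profile $p$ lies in $f(G)$ exactly when $\phi_*p$ lies in $f(G')$.
\end{definition}

Since the maps $\phi_t$ may be bijections, the names of actions are irrelevant. No symmetry among states or players is imposed.

\begin{definition}[Consistency]
A solution concept $f$ satisfies consistency if $f(G)\cap f(G')\subseteq f(\lambda G+(1-\lambda)G')$ for all games $G,G'$ with the same action sets and all $\lambda\in[0,1]$.
\end{definition}

By induction, the same holds for mixtures of finitely many games. The weight $\lambda$ is an objective probability, like that of a roulette lottery in Anscombe and Aumann (1963).

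Let $a,b$ be actions of a type $t$ of player $i$. Then $a$ \emph{dominates} $b$ if $G_i(\omega,a,a_{-i})\ge G_i(\omega,b,a_{-i})$ for all $\omega\in t$ and all $a_{-i}$, and for at least one $\omega\in t$ the inequality is strict for all $a_{-i}$. An action is \emph{dominant} if it dominates all other actions in $A_t$.

\begin{definition}[Rationality]
A solution concept $f$ satisfies rationality if $p_t(a)>0$ whenever $p\in f(G)$ and $a\in A_t$ is dominant in $G$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $f$ be a total solution concept that satisfies consequentialism, consistency, and rationality. Then there is a unique belief system $\pi$ with $f\subseteq\BE_\pi$. If $\Omega$ is finite, then $f=\BE_\pi$. Conversely, $\BE_\pi$ is total and satisfies the three axioms for every belief system $\pi$.
\end{theorem}

For the rest of this section, $f$ is as in the theorem. The proof rests on three lemmas. The first allows equally likely actions to be merged into their average. It adapts the averaging argument of Brandl and Brandt (2024) to infinitely many types. Let $u_B$ denote the uniform distribution on a finite set $B$.

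\begin{lemma}\label{lem:merge}
Let $p\in f(G)$. For each type $t$, let $\mathcal B_t$ be a partition of $A_t$ such that $p_t$ is constant on each block. Define a game $\hat G$ with action sets $\mathcal B_t$ by
\[
\hat G(\omega,B_1,\dots,B_n)=G(\omega,u_{B_1},\dots,u_{B_n}),
\]
and let $\hat p_t(B)=\sum_{a\in B}p_t(a)$. Then $\hat p\in f(\hat G)$.
\end{lemma}

\begin{proof}
Block sizes are bounded, so they have a common multiple $L$. Let $\gamma_t$ be a permutation of $A_t$ whose cycles are the blocks of $\mathcal B_t$. For $h\in\{1,\dots,L\}^n$, let
\[
G^h(\omega,a)=G\bigl(\omega,\gamma_{t_1(\omega)}^{h_1}(a_1),\dots,\gamma_{t_n(\omega)}^{h_n}(a_n)\bigr).
\]
This is a blow-up of $G$ via bijections that preserve $p$, so $p\in f(G^h)$. By consistency, $p$ is returned in the average of the $L^n$ games $G^h$. In that average, each player's action is replaced independently by a uniformly random action from its block. The average is therefore a blow-up of $\hat G$, and consequentialism gives the claim.
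\end{proof}

Beliefs will be read off from the gains that a type is willing to pass up. Let $t$ be a type of player $i$. Let $D_t$ be the set of bounded functions $g\colon t\to\R$ for which there are a game $G$, a profile $p\in f(G)$, and an action $b\in A_t$ with $p_t(b)=0$ such that
\begin{equation}\label{eq:forgo}
G_i(\omega,b,a_{-i})-G_i(\omega,a,a_{-i})\ge g(\omega)
\quad\text{for all $\omega\in t$, $a\in A_t\setminus\{b\}$, and $a_{-i}$.}
\end{equation}

\begin{lemma}\label{lem:convex}
The set $D_t$ is convex and contains no function $g$ with $g\ge0$ and $g\ne0$.
\end{lemma}

\begin{proof}
If $g\ge0$ and $g\ne0$, then \eqref{eq:forgo} makes $b$ dominant, contrary to rationality.

Now let $(G,p,b)$ and $(G',p',b')$ witness $g,g'\in D_t$. Put $\hat A_s=A_s\times A'_s$ for $s\ne t$ and
\[
\hat A_t=\bigl((A_t\setminus\{b\})\times(A'_t\setminus\{b'\})\bigr)\cup\{(b,b')\}.
\]
Both coordinate projections are surjective, so they define blow-ups of $G$ and $G'$ with the same action sets. The profile of product distributions $p_s\otimes p'_s$ is returned in both, and hence in their mixture with weights $\lambda$ and $1-\lambda$. Together with the unplayed action $(b,b')$, this mixture witnesses $\lambda g+(1-\lambda)g'\in D_t$.
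\end{proof}

Condition \eqref{eq:forgo} must hold against all actions of the opponents. The next lemma shows that gains against the returned profile alone are almost as good.

\begin{lemma}\label{lem:gain}
Let $p\in f(G)$, let $t$ be a type of player $i$, and let $b\in A_t$. Put
\[
g(\omega)=G_t(\omega,b,p)-G_t(\omega,p_t,p)\qquad(\omega\in t),
\]
and let $S$ be the set of $\omega\in t$ at which $G_i(\omega,\cdot)$ is not identically zero. Then $g-\eps\one_S\in D_t$ for every $\eps>0$. If $p_s=u_{A_s}$ for all types $s$, then $g\in D_t$.
\end{lemma}

\begin{proof}
For the second claim, add an unplayed clone $\tilde b$ of $b$. Apply Lemma~\ref{lem:merge} with the blocks $A_s$, $s\in T$, and $\{\tilde b\}$. In the resulting game, $\tilde b$ satisfies \eqref{eq:forgo} with equality.

For the first claim, let $m$ bound the numbers of actions, let $K$ bound the absolute payoffs, and let $M$ be a positive integer. For each type $s$, let $R_s$ be the set of $r\in\Delta A_s$ such that $Mr$ is integral and $|r(a)-p_s(a)|\le2/M$ for all $a$. Then $|R_s|\le5^m$. The polytope
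\[
\Bigl\{x\in\R^{A_s}:\ \lfloor Mp_s\rfloor\le x\le\lceil Mp_s\rceil,\ \sum_ax(a)=M\Bigr\}
\]
contains $Mp_s$ and has integral vertices. Hence $p_s=\sum_{r\in R_s}\lambda_s(r)\,r$ for some distribution $\lambda_s$ on $R_s$. Moving one unit between two coordinates of a vertex shows that every action lies in the support of some $r\in R_s$.

Form a blow-up of $G$ in which type $s$ has the actions $R_s\times\{1,\dots,M\}$, where the block $\{r\}\times\{1,\dots,M\}$ contains exactly $Mr(a)$ clones of each $a\in A_s$. Give type $t$ one further clone $\tilde b$ of $b$. The profile that puts probability $\lambda_s(r)/M$ on each action $(r,k)$ has image $p$, so it is returned. Merge the blocks by Lemma~\ref{lem:merge}.

In the resulting game, $\tilde b$ is unplayed and acts like $b$. Every other action of every type $s$ acts like some $r\in R_s$, which is within $\ell_1$-distance $2m/M$ of $p_s$. So the left-hand side of \eqref{eq:forgo} is at least $g(\omega)-4nmK/M$ for $\omega\in S$. For $\omega\notin S$, it equals $0=g(\omega)$. Choosing $M\ge4nmK/\eps$ completes the proof.
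\end{proof}

We now separate $D_t$ from the positive functions, which yields a finitely additive belief. We then construct two games. In the first, no profile could be returned if this belief had mass at infinity. In the second, none could be returned if it neglected a state. In both games, types that are not mentioned have a single action, and payoffs that are not mentioned are zero.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show here that there is a unique $\pi$ with $f\subseteq\BE_\pi$. The other two assertions are proved in the appendix. Throughout, $t$ is a type of player $i$.

\medskip\noindent\emph{Step 1: Finitely additive beliefs.}
The set $D_t$ is non-empty by totality and Lemma~\ref{lem:gain}. By Lemma~\ref{lem:convex}, it is convex and disjoint from the open convex cone $\{g\in\ell^\infty(t):\inf g>0\}$. The Hahn--Banach theorem gives a continuous linear functional $E_t$ that is positive on this cone and non-positive on $D_t$. Normalize it so that $E_t(\one)=1$, and put $\pi_t(X)=E_t(\one_X)$ for $X\subseteq t$. Every $p\in f(G)$ has the following two properties.
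\begin{itemize}
\item[(a)] The support of $p_t$ contains only actions $b$ that maximize $E_t\bigl(G_t(\cdot,b,p)\bigr)$.
\item[(b)] If player $i$'s payoffs vanish at all states of $t$ other than $\omega^*$, then the support of $p_t$ contains only actions $b$ that maximize $G_t(\omega^*,b,p)$.
\end{itemize}
Indeed, let $g$ be the function of Lemma~\ref{lem:gain} for an arbitrary $b\in A_t$. Then $E_t(g)\le\eps$ for all $\eps>0$, which gives (a). In case (b), $g=c\one_{\{\omega^*\}}$ for some $c$. If $c>0$, then $(c/2)\one_{\{\omega^*\}}\in D_t$ by Lemma~\ref{lem:gain}, contradicting Lemma~\ref{lem:convex}.

\medskip\noindent\emph{Step 2: Countable additivity.}
Let $j\ne i$. We claim that $\sum_{s\in T_j}\pi_t(s\cap t)=1$. Suppose that the sum is $1-\delta$ with $\delta>0$. Then infinitely many types of $j$ meet $t$. List all of them as $s_1,s_2,\dots$, choose $\omega_k\in s_k\cap t$, and let $\theta_k=\frac12+\frac1{k+2}$. Give $t$ and each $s_k$ the actions $0$ and $1$, and define the payoffs
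\[
G_j(\omega_k,a)=a_j\,(a_i-\theta_k),\qquad
G_i(\omega,a)=a_i\,\bigl(\tfrac\delta2-a_j\bigr)\quad\text{for }\omega\in t.
\]
By totality, there is $p\in f(G)$. Let $x=p_t(1)$, and let $y\colon t\to[0,1]$ take the value $p_{s_k}(1)$ on $s_k\cap t$. By (b), $p_{s_k}(1)=0$ if $x<\theta_k$, and $p_{s_k}(1)=1$ if $x>\theta_k$. For type $t$, the advantage of action $1$ over action $0$ under $E_t$ is $\frac\delta2-E_t(y)$.

If $x\le\frac12$, then $y=0$, and (a) forces $x=1$. If $x>\frac12$, then $y=1$ outside finitely many of the sets $s_k$. So $E_t(y)\ge\delta$, and (a) forces $x=0$. Both cases are contradictory, which proves the claim.

Given $\eps>0$, choose for each $j\ne i$ finitely many types whose union has $\pi_t$-measure at least $1-\eps$ within $t$. By \eqref{eq:finite}, the states of $t$ that lie in a chosen type of every $j\ne i$ form a finite set. Its measure is at least $1-(n-1)\eps$. Writing $\pi_t(\omega)$ for $\pi_t(\{\omega\})$, we conclude that
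\[
\sum_{\omega\in t}\pi_t(\omega)=1\qquad\text{and}\qquad E_t(g)=\sum_{\omega\in t}\pi_t(\omega)g(\omega)\quad\text{for all }g\in\ell^\infty(t).
\]

\medskip\noindent\emph{Step 3: No state is null.}
Suppose that $\pi_t(\omega_0)=0$ for some $\omega_0\in t$. By Step 2, there is $\omega_1\in t$ with $\pi_t(\omega_1)>0$. Let $j\ne i$ and $s=t_j(\omega_1)$. Give $t$ and $s$ the actions $-1$ and $+1$, and define
\[
G_i(\omega_1,a)=a_ia_j,\qquad G_j(\omega_1,a)=-a_ia_j,\qquad G_i(\omega_0,a)=a_i.
\]
Let $p\in f(G)$. By (a) for $t$ and (b) for $s$, the pair $(p_t,p_s)$ is an equilibrium of the matching pennies game at $\omega_1$. So all strategies in $p$ are uniform. The second claim of Lemma~\ref{lem:gain}, applied to $b=+1$, gives $\one_{\{\omega_0\}}\in D_t$. This contradicts Lemma~\ref{lem:convex}. Hence $\pi$ is a belief system, and (a) says that $f\subseteq\BE_\pi$.

\medskip\noindent\emph{Step 4: Uniqueness.}
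Let $\pi'$ be another belief system, and choose $t$, $\omega$, and a number $c$ strictly between $\pi_t(\omega)$ and $\pi'_t(\omega)$. Let $t$ choose between a bet that pays $1$ at $\omega$ and $0$ elsewhere, and the sure payoff $c$. In this game, $\BE_\pi$ and $\BE_{\pi'}$ are disjoint. Since $f$ is total, it is not contained in both.
\end{proof}

\section{The Common Prior}\label{sec:prior}

In this section, $\Omega$ is finite. A belief system $\pi$ has a \emph{common prior} if there is a distribution $\mu$ on $\Omega$ with full support such that $\pi_t=\mu(\cdot\mid t)$ for all types $t$. The axioms so far allow arbitrary disagreement between players. One more requirement removes it. Randomizing serves to keep others guessing, and so it should be dispensable when everybody wants the same thing.

\begin{definition}[Coordination]
A solution concept $f$ satisfies coordination if $f(G)$ contains a profile of pure actions whenever $G_1=\dots=G_n$.
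\end{definition}

\begin{theorem}\label{thm:prior}
Let $\Omega$ be finite. A total solution concept $f$ satisfies consequentialism, consistency, rationality, and coordination if and only if $f=\BE_\pi$ for a belief system $\pi$ with a common prior.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, it suffices to show that $\BE_\pi$ satisfies coordination exactly when $\pi$ has a common prior. If $\mu$ is a common prior, then a pure profile that maximizes the $\mu$-expectation of the common payoff is an equilibrium.

Suppose that there is no common prior. Then there are no positive numbers $\mu(\omega)$ and $\nu(t)$ with $\mu(\omega)=\nu(t)\pi_t(\omega)$ for all $\omega\in t$. Consider the bipartite graph that joins each type to its states. The equations can be solved along a spanning forest, so they must fail on some cycle. That is, there are distinct states $\omega_1,\dots,\omega_m$ and distinct types $t^1,\dots,t^m$, with $m\ge2$ and indices taken modulo $m$, such that $\omega_k,\omega_{k+1}\in t^k$ and
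\[
\rho=\prod_{k=1}^m\frac{\pi_{t^k}(\omega_k)}{\pi_{t^k}(\omega_{k+1})}\ne1.
\]
Reversing the cycle if necessary, assume that $\rho>1$. Let $w_1=1$ and $w_{k+1}=\rho^{-1/m}\,w_k\,\pi_{t^k}(\omega_k)/\pi_{t^k}(\omega_{k+1})$. Then $w_{m+1}=w_1$, and
\begin{equation}\label{eq:heavier}
\pi_{t^k}(\omega_k)\,w_k>\pi_{t^k}(\omega_{k+1})\,w_{k+1}\qquad\text{for all }k.
\end{equation}

The types $t^{k-1}$ and $t^k$ share the state $\omega_k$, so they belong to different players. Let each $t^k$ choose an action $a^k\in\{-1,+1\}$, and give all other types a single action. Let $\sigma_1=-1$ and $\sigma_k=1$ for $k=2,\dots,m$. At $\omega_k$, every player receives $w_k\sigma_k\,a^{k-1}a^k$, and at all other states every player receives $0$.

The action of $t^k$ affects payoffs only at $\omega_k$ and $\omega_{k+1}$. By \eqref{eq:heavier}, her unique best response to a pure profile satisfies $\sigma_k\,a^{k-1}a^k=1$. In a pure equilibrium this would hold for all $k$, and multiplying these equations gives $-1=1$. So coordination fails.
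\end{proof}

\begin{remark}[Uniqueness of the prior]
The posteriors are unique by Theorem~\ref{thm:main}, and they determine the prior up to one scalar on each component of the graph in the proof. The prior is thus unique when no event other than $\Omega$ is ever common knowledge.
\end{remark}

\begin{remark}[Small tests suffice]
The game in the proof has at most two actions per type. Theorem~\ref{thm:prior} therefore remains true if coordination is required only for such games.
\end{remark}

\section{Discussion}\label{sec:discussion}

We close with the limits of Theorem~\ref{thm:main} and some of its consequences.

\paragraph{The role of the opponents}
The theorem fails for $n=1$. Let the player have one type and two states, and return all mixtures of actions whose payoff vectors are lexicographically maximal. This rule is total and satisfies the three axioms, but no belief system accounts for it.

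Countable additivity in turn requires \eqref{eq:finite}, that is, opponents who know something. Suppose that $\Omega$ is infinite and all players are uninformed. Let $E$ be the average of a countably additive expectation with full support and the limit along a free ultrafilter. Returning the Nash equilibria of the game with payoffs $E(G(\cdot,a))$ satisfies all axioms. Yet bets on single states and on their complements reveal weights that sum to only $\frac12$.

\paragraph{Infinite state spaces}
For infinite $\Omega$, the inclusion $f\subseteq\BE_\pi$ can be strict. Let $n=2$, let player~1 have the single type $t=\Omega$, and let player~2 know the state. Fix $\pi$. Let $f$ return those equilibria in which all but finitely many types of player~2 randomize only over actions that are payoff-equivalent for both players. The three axioms are immediate.

For totality, take $p\in\BE_\pi(G)$. Consider all strategies of player~2 whose supports lie within those of $p$ and that leave the numbers $U_t(a,\cdot)$, $a\in A_t$, unchanged. They form a non-empty compact convex set, and each of them forms an equilibrium with $p_t$. At an extreme point, at most $|A_t|$ types randomize. Otherwise, a non-zero perturbation of their strategies and its negative would both preserve these $|A_t|$ numbers. Finally, $f\ne\BE_\pi$: if player~1 has one action and player~2's payoff is constant, every profile is an equilibrium, including those in which all types randomize over actions that matter to player~1.

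\paragraph{Other equilibrium concepts}
Equilibrium concepts based on maxmin expected utility, minimax regret, or lexicographic beliefs must give up totality or one of the axioms, unless they select Bayesian equilibria for fixed beliefs. For finite $\Omega$, the same is true of every proper refinement of $\BE_\pi$.

If $\Omega$ is finite and nobody has any information, the states can be read as criteria in a game with vector payoffs. Shapley's (1959) strong equilibria of such a game are the Nash equilibria for \emph{some} positive weighting of each player's criteria. By Theorem~\ref{thm:main}, the axioms force each player's weights to be the same in all games.

\paragraph{Independence of the axioms}
Suppose that some type contains two states. Each of the following solution concepts violates the named property and has the other three.
\begin{itemize}
\item[\emph{(i)}] \emph{Consequentialism:} fix $\pi$ and let each type mix over her best responses to uniformly randomizing opponents.
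\item[\emph{(ii)}] \emph{Consistency:} return $\bigcup_\pi\BE_\pi(G)$. An action with payoffs $(1,-3)$ in the two states can be chosen over $(0,0)$, and so can one with payoffs $(-3,1)$, but their average cannot.
\item[\emph{(iii)}] \emph{Rationality:} return every profile.
\item[\emph{(iv)}] \emph{Totality:} return the ex post equilibria $\bigcap_\pi\BE_\pi(G)$.
\end{itemize}

\section*{References}
{\small
\setlength{\parindent}{-1.5em}\setlength{\leftskip}{1.5em}

\hspace*{-1.5em}Anscombe, F.~J. and R.~J. Aumann (1963). A definition of subjective probability. \emph{Annals of Mathematical Statistics} 34.

Arrow, K.~J. (1970). \emph{Essays in the Theory of Risk-Bearing}. North-Holland.

Aumann, R.~J. (1998). Common priors: A reply to Gul. \emph{Econometrica} 66.

Aumann, R.~J. and J.~H. Dr\`eze (2009). Assessing strategic risk. \emph{American Economic Journal: Microeconomics} 1.

Blume, L., A.~Brandenburger, and E.~Dekel (1991). Lexicographic probabilities and choice under uncertainty. \emph{Econometrica} 59.

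Brandl, F. (2026). Axioms for correlated equilibrium. arXiv:2607.06282.

Brandl, F. and F.~Brandt (2024). An axiomatic characterization of Nash equilibrium. \emph{Theoretical Economics} 19. Circulated in 2023 as ``A robust characterization of Nash equilibrium.''

Chernoff, H. (1954). Rational selection of decision functions. \emph{Econometrica} 22.

de Finetti, B. (1974). \emph{Theory of Probability}, Vol.~1. Wiley.

Di Tillio, A. (2008). Subjective expected utility in games. \emph{Theoretical Economics} 3.

Epstein, L.~G. and T.~Wang (1996). ``Beliefs about beliefs'' without probabilities. \emph{Econometrica} 64.

Fishburn, P.~C. (1971). On the foundations of game theory: The case of non-Archimedean utilities. \emph{International Journal of Game Theory} 1.

Gilboa, I. and D.~Schmeidler (2003). A derivation of expected utility maximization in the context of a game. \emph{Games and Economic Behavior} 44.

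Glicksberg, I.~L. (1952). A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points. \emph{Proceedings of the American Mathematical Society} 3.

Gul, F. (1998). A comment on Aumann's Bayesian view. \emph{Econometrica} 66.

Harsanyi, J.~C. (1967--68). Games with incomplete information played by ``Bayesian'' players, I--III. \emph{Management Science} 14.

van Heumen, R., B.~Peleg, S.~Tijs, and P.~Borm (1996). Axiomatic characterizations of solutions for Bayesian games. \emph{Theory and Decision} 40.

Mariotti, M. (1995). Is Bayesian rationality compatible with strategic rationality? \emph{Economic Journal} 105.

Morris, S. (1994). Trade with heterogeneous prior beliefs and asymmetric information. \emph{Econometrica} 62.

Peleg, B. and S.~Tijs (1996). The consistency principle for games in strategic form. \emph{International Journal of Game Theory} 25.

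Rodrigues-Neto, J.~A. (2009). From posteriors to priors via cycles. \emph{Journal of Economic Theory} 144.

Samet, D. (1998). Common priors and separation of convex sets. \emph{Games and Economic Behavior} 24.

Savage, L.~J. (1954). \emph{The Foundations of Statistics}. Wiley.

Shapley, L.~S. (1959). Equilibrium points in games with vector payoffs. \emph{Naval Research Logistics Quarterly} 6.

Villegas, C. (1964). On qualitative probability $\sigma$-algebras. \emph{Annals of Mathematical Statistics} 35.
\par}

\appendix
\section*{APPENDIX}
\section{Omitted Proofs From Section~\ref{sec:char}}

\subsection{Bayesian Equilibrium Satisfies the Axioms}

Fix a belief system $\pi$. The equilibrium conditions are linear in $G$, which gives consistency. In a blow-up they depend on $p$ only through $\phi_*p$, which gives consequentialism. Since each $\pi_t$ has full support, a dominant action is the unique best response to every profile, which gives rationality.

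For totality, we use Glicksberg's (1952) theorem: a correspondence from a non-empty compact convex subset of a locally convex Hausdorff space to itself has a fixed point if it has a closed graph and non-empty convex values. The set of profiles is compact and convex in the product topology. Each $U_t(a,\cdot)$ is continuous, being a uniformly convergent sum of continuous functions. Hence the theorem applies to the best-response correspondence.

\subsection{Every Equilibrium Is Returned}

Let $\Omega$ be finite, let $f$ be as in Theorem~\ref{thm:main}, and let $\pi$ be the belief system with $f\subseteq\BE_\pi$. Equilibria are taken with respect to $\pi$. By totality, $f$ returns the equilibrium of any game that has only one. We extend this to fully mixed equilibria, then to equilibria at which all actions are best responses, and finally to all equilibria.

\begin{lemma}[Fully mixed equilibria]\label{lem:mixed}
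If $p\in\BE_\pi(G)$ and every $p_t$ has full support, then $p\in f(G)$.
\end{lemma}

\begin{proof}
We construct a game $Z$ for which $p$ is the unique equilibrium of both $G+\lambda Z$ and $-\lambda Z$ when $\lambda$ is large.

For each type $t$, choose a state $\omega\in t$ and the type $t'$ of some other player at $\omega$. Call $e=(t,t',\omega)$ a \emph{link} with endpoints $t$ and $t'$. Let $d_s\ge1$ be the number of links with endpoint $s$, and let $k=\max_s|A_s|$. By consequentialism, we may clone actions so that $|A_s|=1+kd_s$ for all $s$, while keeping $p$ fully mixed. The space $X_s=\{x\in\R^{A_s}:\sum_ax(a)=0\}$ then has dimension $kd_s$. Choose linear maps $L_{s,e}\colon X_s\to\R^k$, one for each link $e$ at $s$, such that $x\mapsto(L_{s,e}x)_e$ is bijective.

For a link $e=(t,t',\omega)$, put
\[
z_e(x,x')=\bigl\langle L_{t,e}(x-p_t),\,L_{t',e}(x'-p_{t'})\bigr\rangle\qquad(x\in\Delta A_t,\ x'\in\Delta A_{t'}).
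\]
In the game $Z$, this link contributes $z_e/\pi_t(\omega)$ to the payoff of the player of $t$ at $\omega$, and $-z_e/\pi_{t'}(\omega)$ to that of the player of $t'$. There are no other payoffs. The expected payoff $V_s(x,q)$ of type $s$ in $Z$ is thus the signed sum of the $z_e$ over the links at $s$. Consequently, for every profile $q$,
\[
\sum_sV_s(q_s,q)=0\qquad\text{and}\qquad V_s(x,q)=\langle x-p_s,\,y_s(q-p)\rangle,
\]
where each $y_s\colon\prod_rX_r\to X_s$ is linear.

The map $(y_s)_s$ is injective. Indeed, suppose that $y_s(\xi)=0$ for all $s$. Since $(L_{s,e})_e$ is onto, $L_{s',e}\,\xi_{s'}=0$ whenever $e$ has endpoints $s$ and $s'$. As this holds for both endpoints of every link, $\xi=0$.

Let $\eta>0$ be the smallest probability in $p$. Then $p_s+\eta v\in\Delta A_s$ for every Euclidean unit vector $v\in X_s$. So for some $c>0$ and all $q$,
\begin{equation}\label{eq:regret}
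\sum_s\Bigl(\max_{x\in\Delta A_s}V_s(x,q)-V_s(q_s,q)\Bigr)\ \ge\ \eta\sum_s\|y_s(q-p)\|\ \ge\ c\,\|q-p\|.
\end{equation}
The same bound holds for $-Z$. In both $Z$ and $-Z$, all actions are best responses to $p$.

In $G$, too, all actions are best responses to $p$. The polynomial $U_s(x,q)-U_s(q_s,q)$ therefore vanishes at $q=p$ for every $x\in\Delta A_s$. Its absolute value is at most $C\|q-p\|$, for a constant $C$ independent of $s$ and $x$. By \eqref{eq:regret}, the gains from best responses to $q$ in $G+\lambda Z$ sum to at least $(\lambda c-C|T|)\|q-p\|$.

For $\lambda>C|T|/c$, it follows that $p$ is the unique equilibrium of $2(G+\lambda Z)$ and of $-2\lambda Z$. It is returned in both games, and by consistency in their average $G$.
\end{proof}

The next step uses the device of Brandl and Brandt (2024) for unplayed best responses.

\begin{lemma}[Unplayed best responses]\label{lem:ties}
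If every action of every type is a best response to $p$ in $G$, then $p\in f(G)$.
\end{lemma}

\begin{proof}
For each type $s$, fix an action $a_s$ with $p_s(a_s)>0$. Replace each unplayed action $b$ of $s$ by two actions $b^+$ and $b^-$, which act in the multilinear extension of $G$ like the vectors $b$ and $2a_s-b$. Call this game $\hat G$. Obtain $\hat p$ from $p$ by moving a small probability $\eta>0$ from $a_s$ to each of the new actions.

The mean of $\hat p_s$, as a vector in $\R^{A_s}$, is $p_s$. Each action of $\hat G$ is an affine combination of actions of $G$, so all actions are best responses to $\hat p$. Since $\hat p$ is fully mixed, Lemma~\ref{lem:mixed} gives $\hat p\in f(\hat G)$.

Now restore each $b$ as an unplayed clone of $b^+$. Apply Lemma~\ref{lem:merge} with the pairs $\{b^+,b^-\}$ as the only non-singleton blocks. Each pair becomes a clone of $a_s$. The resulting game is a blow-up of $G$, and the returned profile has image $p$.
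\end{proof}

\begin{lemma}[Arbitrary equilibria]
If $p\in\BE_\pi(G)$, then $p\in f(G)$.
\end{lemma}

\begin{proof}
Let $c_t(a)=U_t(p_t,p)-U_t(a,p)$. This number is non-negative, and it is zero on the support of $p_t$. Define a game $H$ by $H_i(\omega,a)=-c_{t_i(\omega)}(a_i)$. In $2(G-H)$, every action is a best response to $p$, so $p$ is returned by Lemma~\ref{lem:ties}.

In $2H$, all actions $a$ of a type $t$ with $c_t(a)=0$ are clones. Identifying them gives a game in which each type has a dominant action, and hence a unique equilibrium. This equilibrium is the image of $p$, so $p\in f(2H)$ by consequentialism. Since $G$ is the average of $2(G-H)$ and $2H$, consistency gives $p\in f(G)$.
\end{proof}

Thus $f=\BE_\pi$ when $\Omega$ is finite, and Theorem~\ref{thm:main} is proved.

\end{document}
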